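# A short proof that the boundary algebra of a triangle building is simple and nuclear

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A non-nuclear $C^*$-algebra can sit inside a simple nuclear one, and boundary actions supply many examples. Spielberg [14] obtained Cuntz–Krieger algebras in this way from groups acting on trees. Robertson and Steger [10] passed to a group $\Gamma$ acting simply transitively on the vertices of a building of type $\widetilde A_2$ with boundary $\Omega$. They proved that $C(\Omega)\rtimes\Gamma$ is generated by two Cuntz–Krieger families $s^+$ and $s^-$, is simple and nuclear, and coincides with the reduced crossed product.

The hardest step in [10] is topological freeness, which requires the construction of an apartment with all six boundary points in a prescribed open set. A second route to the theorem runs through the theory of higher rank Cuntz–Krieger algebras [11], together with the irreducibility theorem of [12]. Freeness almost everywhere was proved in [9] by studying periodic apartments. Boundary dynamics for more general groups and buildings is treated in [7] and [8].

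We derive the whole theorem (Theorem 4.3) from one observation about a hexagon (Lemma 2.1). It implies that the sets of boundary points with a prescribed base chamber at a prescribed vertex form a base for the topology. Minimality is then a count in a finite graph (§3.1). Topological freeness holds because, along a sector, such a set determines its vertex (§3.2). Finally, a single approximation formula gives generation, nuclearity and the equality of the two crossed products (§4). No normal forms, galleries, retractions, constructions of apartments or structure theory of Cuntz–Krieger algebras are needed.

Several ingredients are borrowed. The predecessor relations of §2 are the transition rules of [10] and [12]. The completely positive maps of §4 are the usual ones for an amenable action ([1], [4, §4.3]), built from pieces of sectors as in [10, §4.2]. The passage from dynamics to simplicity is the standard argument, as in [2]. We prove all of these in the form in which they are used.

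## 1. Background

### 1.1 The building and the group

Let $\Delta$ be a triangle building of finite order $q\ge2$, with its complete system of apartments. Let $\Gamma$ be a group of type rotating automorphisms acting simply transitively on the vertices. These are the groups given by triangle presentations [5]. We identify the vertex set with $\Gamma$.

The neighbours of a vertex $y$ are the *points* $ya$ and the *lines* $ya^{-1}$ at $y$, where $a$ runs over the generators of the presentation. They form a projective plane of order $q$, in which incidence is adjacency in $\Delta$. Note that $x$ is a line at $y$ exactly when $y$ is a point at $x$. We write $\wedge$ for the intersection of two lines and $\vee$ for the line joining two points.

A *flag at $y$* is an incident pair $(\ell,p)$ consisting of a line and a point at $y$. It is the same thing as a chamber with distinguished vertex $y$. The group $\Gamma$ acts freely on flags, with finitely many orbits. The word "dually" refers to the interchange of points and lines.

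### 1.2 The boundary

Two sectors are equivalent if they have a common subsector, and $\Omega$ is the set of equivalence classes. We use three basic facts. For the first two see [3, VI.8–9] or [13, Chapter 9], and for the third see [6, §2].

1. Each $\omega\in\Omega$ contains exactly one sector $S^x(\omega)$ based at a given vertex $x$.
2. Given a chamber and $\omega\in\Omega$, some apartment contains both the chamber and a sector of class $\omega$.
3. The sets $\Omega^x(v)=\{\omega: v\in S^x(\omega)\}$ are clopen in a compact Hausdorff topology on $\Omega$, and for each fixed $x$ they form a base. The group $\Gamma$ acts by homeomorphisms.

By the first fact, an apartment containing one sector of class $\omega$ contains $S^x(\omega)$ for each of its vertices $x$, and these sectors are translates of each other.

One wall of $S^x(\omega)$ starts with a point at $x$, and the other with a line. For $n=(n_1,n_2)\in\mathbb N^2$, where $0\in\mathbb N$, let $\omega_n(x)$ be the vertex of $S^x(\omega)$ which lies $n_1$ steps from $x$ in the first direction and $n_2$ steps in the second. Then

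$$\omega_m(\omega_n(x))=\omega_{m+n}(x),\qquad (g\omega)_n(gx)=g\,\omega_n(x)\quad(g\in\Gamma).$$

Since equivalent sectors meet, for any vertices $x,y$ there are $m,n$ with $\omega_m(x)=\omega_n(y)$. We order $\mathbb N^2$ coordinatewise.

## 2. Flags and sectors

The *flag of $\omega$ at $y$* is $C_\omega(y)=(\omega_{0,1}(y),\omega_{1,0}(y))$, the base chamber of $S^y(\omega)$. For a flag $C=(\ell,p)$ at $y$ put

$$\Omega(C)=\{\omega: C_\omega(y)=C\}=\Omega^y(\ell)\cap\Omega^y(p).$$

This set is clopen, and it is nonempty because every chamber lies in an apartment. We abbreviate $\Omega(C_\omega(y))$ to $U_\omega(y)$, so that $gU_\omega(y)=U_{g\omega}(gy)$.

A flag $C=(\ell,p)$ at $y$ has *predecessors* of two kinds, $q^2$ of each.

- For each line $x$ at $y$ not through $p$, the flag $(x\wedge\ell,\;y)$ at $x$ is a *right predecessor* of $C$.
- For each point $x$ at $y$ not on $\ell$, the flag $(y,\;x\vee p)$ at $x$ is a *left predecessor* of $C$.

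**Lemma 2.1.**

(a) *If $D$ is a predecessor of $C$, then $\Omega(C)\subset\Omega(D)$.*

(b) *The flag $C_\omega(x)$ is a right predecessor of $C_\omega(\omega_{1,0}(x))$ and a left predecessor of $C_\omega(\omega_{0,1}(x))$.*

**Proof.** By duality it is enough to treat right predecessors. Let $\omega$ have flag $(\ell,p)$ at $y$, and consider any apartment containing $S^y(\omega)$. Give it coordinates in which $\omega_n(y)=n$. The neighbours of $y$ in this apartment are alternately points and lines, as in Figure 2.1.

```
         ℓ = (0,1) ------- (1,0) = p
            /    \         /    \
      (-1,1) ---- y = (0,0) ---- (1,-1)
            \    /         \    /
            (-1,0) ------- (0,-1)

                 Figure 2.1
```

The lines $(0,1)$ and $(1,-1)$ pass through $p$. The third line $(-1,0)$ does not, since it meets $\ell$ in the point $(-1,1)$. The flag of $\omega$ at $(-1,0)$ is $((-1,1),y)$, which is the right predecessor of $(\ell,p)$ at that vertex. This proves (b), on taking an apartment which contains $S^x(\omega)$, with $y=\omega_{1,0}(x)$.

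For (a), let $x$ be any line at $y$ not through $p$. By the second fact of §1.2 we may choose the apartment to contain the edge $\{x,y\}$. Then $x$ must be $(-1,0)$, so $C_\omega(x)=(x\wedge\ell,y)$. ∎

**Lemma 2.2.** *Let $y=\omega_n(x)$. Then $U_\omega(y)\subset U_\omega(x)$, and $\eta_n(x)=y$ for all $\eta\in U_\omega(y)$.*

**Proof.** For $n=(1,0)$ or $(0,1)$ this is Lemma 2.1. The general case follows by induction on $n_1+n_2$. ∎

Thus the sets $U_\omega(\omega_n(e))$ decrease as $n$ increases, and $U_\omega(v)\subset\Omega^e(v)$ whenever $v\in S^e(\omega)$. *These sets therefore form a neighbourhood base at $\omega$.*

## 3. The action of $\Gamma$ on $\Omega$

### 3.1 Minimality

**Proposition 3.1.** *Every $\Gamma$-orbit in $\Omega$ is dense.*

**Proof.** Fix an orbit, and call a flag $C$ *good* if the orbit meets $\Omega(C)$. The sets $\Omega(C)$ form a base, so we must show that all flags are good. Good flags exist and are permuted by $\Gamma$. By Lemma 2.1(a), every predecessor of a good flag is good.

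We first prove the converse: a flag with a good predecessor is good. Each flag has $q^2$ right predecessors. Each flag is also a right predecessor of exactly $q^2$ flags. Indeed, for the flag $(z,y)$ at $x$, these are the flags $(z\vee p,\,p)$ at $y$, where $p$ is any point at $y$ off the line $x$.

Draw an arrow from $D$ to $C$ when $D$ is a right predecessor of $C$, and divide by the free action of $\Gamma$. The result is a finite directed graph with all in-degrees and out-degrees equal to $q^2$. In such a graph, as many arrows leave a set of vertices as enter it. No arrow enters the good set from outside, so none leaves it. The argument for left predecessors is dual.

Now let $(\ell,p)$ and $(\ell,p')$ be two flags at $e$ with the same line. Only $2q+1<q^2+q+1$ lines pass through $p$ or $p'$, so some line $x$ misses both. Then $(x\wedge\ell,e)$ is a predecessor of both flags, so if one of them is good, so is the other. Dually, the same holds for two flags at $e$ with the same point. The incidence graph of a projective plane is connected. Hence all flags at $e$ are good, and so are their translates. ∎

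### 3.2 Topological freeness

For a given $\omega\in\Omega$, write $U_n=U_\omega(\omega_n(e))$.

**Lemma 3.2.** *If $U_m\subset U_n$, then $n\le m$.*

**Proof.** Suppose not. By duality we may assume that $n_1>m_1$. Put $x=\omega_m(e)$ and $y_j=\omega_{m_1+1,\,j}(e)$ for $0\le j\le m_2$. Let $(\ell,p)$ be the flag of $\omega$ at $y_{m_2}=\omega_{1,0}(x)$.

The line $\ell$ has at least three points, so it has a point $p'$ different from $p$ and from $x\wedge\ell$. Choose $\eta$ with flag $(\ell,p')$ at $y_{m_2}$. The flags $(\ell,p)$ and $(\ell,p')$ have the same right predecessor at $x$, so $\eta\in U_m$ by Lemma 2.1.

We claim that at every $y_j$ the flags of $\omega$ and $\eta$ have the same line and different points. This holds for $j=m_2$. Suppose that it holds for some $j>0$, the two flags being $(h,r)$ and $(h,r')$. By Lemma 2.1, $y_{j-1}$ is a point at $y_j$ off $h$, and the two flags at $y_{j-1}$ are

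$$(y_j,\;y_{j-1}\vee r)\qquad\text{and}\qquad(y_j,\;y_{j-1}\vee r').$$

They differ, because $h$ is the only line through $r$ and $r'$. The claim follows by descending induction.

Taking $j=0$ gives $\eta\notin U_{(m_1+1,0)}$. This set contains $U_n$, so $\eta\in U_m\setminus U_n$, a contradiction. ∎

**Proposition 3.3.** *If $g\in\Gamma$ fixes every point of a nonempty open set $V\subset\Omega$, then $g=e$.*

**Proof.** Take $\omega\in V$, and choose $m,n$ with $\omega_n(e)=\omega_m(g)$. Adding the same large vector to $m$ and $n$, we may assume that $U_m\subset V$. Since $g\omega=\omega$, we have $\omega_n(e)=g\,\omega_m(e)$, and therefore

$$U_n=gU_m=U_m.$$

Lemma 3.2 gives $m=n$. Thus $g$ fixes the vertex $\omega_m(e)$, so $g=e$. ∎

## 4. The structure of $C^*(s^\pm)$

Write $\mathcal A=C(\Omega)\rtimes\Gamma$ and $\mathcal A_r=C(\Omega)\rtimes_r\Gamma$, so that $g1_Vg^{-1}=1_{gV}$ for clopen $V$. Let $\pi:\mathcal A\to\mathcal A_r$ be the canonical surjection. Let $E:\mathcal A_r\to C(\Omega)$ be the usual faithful conditional expectation, with $E(fg)=0$ for $f\in C(\Omega)$ and $g\ne e$.

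### 4.1 The generators

For a flag $D=(a^{-1},b)$ at $e$, put $p_D=1_{\Omega(D)}$. The partial isometries of [10] are

$$s_D^+=b\sum_{C}p_C,\qquad s_D^-=a^{-1}\sum_{C}p_C .$$

The first sum is over the flags $C$ at $e$ such that $bC$ is the flag at $b$ of some element of $\Omega(D)$. The second is defined in the same way with $a^{-1}$ in place of $b$. By Lemma 2.1, the sets $\Omega(bC)$ occurring in the first sum partition $\Omega(D)$, and likewise for the second. Hence

$$s_D^+=p_D\,b,\qquad s_D^-=p_D\,a^{-1}.$$

Let $C^*(s^\pm)$ be the $C^*$-subalgebra of $\mathcal A$ generated by all these elements. It contains each $p_D=s_D^+s_D^{+*}$, and so contains $1=\sum_D p_D$.

**Lemma 4.1.** *The algebra $C^*(s^\pm)$ contains $C(\Omega)$, and it contains $1_{U_\omega(y)}\,y$ whenever $y\in S^e(\omega)$.*

**Proof.** Fix $\omega$. For $y\in S^e(\omega)$ let $D(y)=y^{-1}C_\omega(y)$, a flag at $e$, and put

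$$t_y=1_{U_\omega(y)}\,y=y\,p_{D(y)}.$$

Then $t_e\in C^*(s^\pm)$. If $y$ is $\omega_{1,0}(x)$ or $\omega_{0,1}(x)$, then $s=p_{D(x)}\,x^{-1}y$ is one of $s^\pm_{D(x)}$. By Lemma 2.2,

$$t_x\,s\,p_{D(y)}=1_{U_\omega(x)}1_{U_\omega(y)}\,y=t_y .$$

By induction, every $t_y$ lies in $C^*(s^\pm)$, and so does $t_yt_y^*=1_{U_\omega(y)}$. As $\omega$ and $y$ vary, these projections separate the points of $\Omega$. They therefore generate $C(\Omega)$, by the Stone–Weierstrass theorem. ∎

### 4.2 An approximation of the identity map

**Proposition 4.2.** *There are finite sets $F_k\subset\Gamma$ and unital completely positive maps*

$$\mathcal A_r\xrightarrow{\ \Phi_k\ }M_{F_k}(C(\Omega))\xrightarrow{\ \Psi_k\ }C^*(s^\pm)$$

*such that $\Psi_k\Phi_k\pi(a)\to a$ in norm for every $a\in\mathcal A$.*

**Proof.** Fix $k\ge1$. Let $Q_\omega(x)=\{\omega_n(x): n_1,n_2<k\}$, a set of $k^2$ vertices. Let $F_k$ be the ball of radius $2k$ about $e$, which contains every $Q_\omega(e)$. For $v\in\Gamma$ put

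$$W_v=\{\omega: v\in Q_\omega(e)\},\qquad u_v=k^{-1}\,1_{W_v}\,v .$$

By Lemma 2.2, $W_v$ is a finite disjoint union of sets $U_\omega(v)$ with $v\in S^e(\omega)$. So $W_v$ is clopen, and $u_v\in C^*(s^\pm)$ by Lemma 4.1. Each $\omega$ lies in exactly $k^2$ of the sets $W_v$, so $\sum_{v\in F_k} u_vu_v^*=1$. Hence the formulas

$$\Phi_k(a)=\big(E(v^{-1}aw)\big)_{v,w\in F_k},\qquad \Psi_k\big((f_{vw})\big)=\sum_{v,w\in F_k}u_v\,f_{vw}\,u_w^*$$

define unital completely positive maps, and $\Psi_k$ takes values in $C^*(s^\pm)$.

Let $f\in C(\Omega)$ and $g\in\Gamma$. The $(v,w)$ entry of $\Phi_k(fg)$ is $v^{-1}fv$ if $w=g^{-1}v$, and is zero otherwise. Also $gW_{g^{-1}v}=\{\omega:v\in Q_\omega(g)\}$. Therefore

$$\Psi_k\Phi_k\pi(fg)=h_k\,fg,\qquad\text{where}\quad h_k(\omega)=k^{-2}\,|Q_\omega(e)\cap Q_\omega(g)| .$$

For each $\omega$ there are $m,n$ with $\omega_m(e)=\omega_n(g)$. Call this vertex $z$. By Lemma 2.2 the same $m,n$ work throughout the neighbourhood $U_\omega(z)$. By compactness, we may take all coordinates of $m$ and $n$ to be at most a constant $c$ which depends only on $g$. For $k>c$, both $Q_\omega(e)$ and $Q_\omega(g)$ then contain the vertices $\omega_r(z)$ with $r_1,r_2<k-c$. So

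$$(1-c/k)^2\le h_k\le1 .$$

This proves the convergence for $a=fg$. Such elements span a dense subspace of $\mathcal A$ and the maps are contractions, so it holds for all $a$. ∎

### 4.3 The main theorem

**Theorem 4.3.** *We have $C^*(s^\pm)=C(\Omega)\rtimes\Gamma$. This $C^*$-algebra is simple and nuclear, and the canonical map onto $C(\Omega)\rtimes_r\Gamma$ is an isomorphism.*

**Proof.** Three of the assertions can be read off from Proposition 4.2.

- Each $a\in\mathcal A$ is a limit of elements of $C^*(s^\pm)$, so $C^*(s^\pm)=\mathcal A$.
- If $\pi(a)=0$, then $a=\lim_k\Psi_k\Phi_k\pi(a)=0$. So $\pi$ is an isomorphism.
- The identity map of $\mathcal A$ is a pointwise limit of unital completely positive maps which factor through the nuclear algebras $M_{F_k}(C(\Omega))$. So $\mathcal A$ is nuclear.

It remains to prove simplicity. Let $I$ be a nonzero closed ideal of $\mathcal A=\mathcal A_r$. Since $E$ is faithful, there is a positive $a\in I$ with $\|E(a)\|=1$. Choose a finite sum $a'=\sum_{g\in K}f_g\,g$ with $\|a-a'\|<1/3$.

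By Proposition 3.3, the fixed point set of each $g\ne e$ is closed and nowhere dense. The nonempty open set where $E(a)>2/3$ thus contains a point moved by every $g\in K\setminus\{e\}$. It therefore contains a nonempty clopen set $V$ with $gV\cap V=\emptyset$ for all such $g$. Then $1_Va'1_V=1_VE(a')$, and so

$$\|1_Va1_V-1_V\|\le\|a-a'\|+\|E(a'-a)\|+\|1_V(E(a)-1)\|<1 .$$

Hence $1_Va1_V$ is invertible in $1_V\mathcal A1_V$, which gives $1_V\in I$. By Proposition 3.1 and compactness, finitely many translates $gV$ cover $\Omega$. The sum of the corresponding projections $g1_Vg^{-1}$ is an invertible element of $I$. Thus $I=\mathcal A$. ∎

**Corollary.** *$C^*_r(\Gamma)$ embeds in a simple nuclear $C^*$-algebra.*

**Proof.** It is a subalgebra of $\mathcal A_r$. ∎

**Remark.** The count in §3.1 shows that the right and left transition graphs are irreducible when taken together. It is proved in [12] that each is irreducible by itself. The theorem needs only the weaker statement.

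## References

[1] C. Anantharaman-Delaroche, Systèmes dynamiques non commutatifs et moyennabilité, *Math. Ann.* 279 (1987), 297–315.

[2] R. J. Archbold and J. S. Spielberg, Topologically free actions and ideals in discrete $C^*$-dynamical systems, *Proc. Edinburgh Math. Soc.* 37 (1994), 119–124.

[3] K. S. Brown, *Buildings*, Springer-Verlag, 1989.

[4] N. P. Brown and N. Ozawa, *$C^*$-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.

[5] D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I and II, *Geom. Dedicata* 47 (1993), 143–166 and 167–223.

[6] D. I. Cartwright, W. Młotkowski and T. Steger, Property (T) and $\widetilde A_2$ groups, *Ann. Inst. Fourier* 44 (1994), 213–248.

[7] C. Ciobotaru and C. Le Bars, Dynamical boundaries of affine buildings: $C^*$-simplicity and Poisson boundaries, arXiv:2601.13092.

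[8] C. Le Bars, E. Leibtag and I. Vigdorovich, Selflessness, MIF and opposition in groups acting on exotic buildings, arXiv:2609.17129.

[9] J. Ramagge and G. Robertson, Triangle buildings and actions of type $\mathrm{III}_{1/q^2}$, *J. Funct. Anal.* 140 (1996), 472–504; arXiv:1302.6071.

[10] G. Robertson and T. Steger, $C^*$-algebras arising from group actions on the boundary of a triangle building, *Proc. London Math. Soc.* 72 (1996), 613–637; arXiv:1302.5920.

[11] G. Robertson and T. Steger, Affine buildings, tiling systems and higher rank Cuntz–Krieger algebras, *J. reine angew. Math.* 513 (1999), 115–144; arXiv:1302.5593.

[12] G. Robertson and T. Steger, Irreducible subshifts associated with $\widetilde A_2$ buildings, *J. Combin. Theory Ser. A* 103 (2003), 91–104; arXiv:1302.5778.

[13] M. Ronan, *Lectures on Buildings*, Academic Press, 1989.

[14] J. Spielberg, Free-product groups, Cuntz–Krieger algebras, and covariant maps, *Internat. J. Math.* 2 (1991), 457–476.
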